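\documentclass{amsart}
\usepackage{amssymb}

\newcommand\I{\mathbb{I}}
\newcommand\M{\mathbb{M}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathbb{H}}
\newcommand\calF{\mathcal{F}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\tv[1]{[\![#1]\!]}
\newcommand\Tv[1]{\Bigl[\!\!\Bigl[#1\Bigr]\!\!\Bigr]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From $\N^*$ to $\M^*$, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M=\N\times[0,1]$. Brian, Dow and Hart proved that under $\CH$ each autohomeomorphism of the \v{C}ech-Stone remainder $\N^*$ is induced by an autohomeomorphism of $\M^*$. We give a short and elementary proof. The main part of their argument solves an extension problem in one saturated ultrapower for each point of $\N^*$ and then patches the solutions together. We replace it by a greedy choice, made separately in each coordinate. No theorem of model theory is needed.
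\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{0,1,2,\dots\}$, $\I=[0,1]$ and $\M=\N\times\I$, and let $X^*$ stand for $\beta X\setminus X$. The projection $\pi:\M\to\N$ is a perfect map, so its \v{C}ech-Stone extension restricts to a continuous map $\pi^*:\M^*\to\N^*$. The subject of this note is the following lifting theorem.

\begin{theorem}[Brian, Dow and Hart \cite{BDH}]\label{thm:main}
Assume $\CH$. For each homeomorphism $h:\N^*\to\N^*$, some homeomorphism $H:\M^*\to\M^*$ satisfies $\pi^*\circ H=h\circ\pi^*$. One can also arrange that $H$ maps each of $(\N\times\{0\})^*$ and $(\N\times\{1\})^*$ onto itself.
\end{theorem}

The last sentence says that $H$ is order-preserving in the sense of \cite{BDH}. The question whether such liftings exist goes back to Dow and Hart \cite[Question~2.4]{DH}, and Dow \cite{Dow} showed that their existence cannot be proved in $\ZFC$.

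In \cite{BDH} the theorem is combined with a result of Brian \cite{Brian} on the shift map to obtain a consequence for the half line $\HH=[0,\infty)$.

\begin{corollary}[\cite{BDH}]\label{cor:H}
Under $\CH$, some autohomeomorphism of $\HH^*$ is order-reversing.
\end{corollary}

We take the frame of our proof from \cite{BDH}: an automorphism of a base for the closed sets of $\M^*$ is built by going back and forth, under the hypothesis that $h$ correctly transports the set of coordinates at which any given formula holds. The difficulty is to add one more closed set while keeping this hypothesis. In \cite{BDH} this is done locally first, using the saturation of an ultrapower to find a solution at each point of $\N^*$. Then, for each finite set of formulas, compactness selects finitely many local solutions and a partition on whose pieces they work. Finally these approximations are spliced along a sequence of intervals.

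All of this is replaced here by Lemma~\ref{lem:extend}. The map $h$ hands each coordinate $n$ a list of demands, and at $n$ we meet as long an initial part of the list as we can. A single observation shows that this works: the consistency of finitely many demands is expressed by a formula about the sets already treated, and so it is transported by $h$. There are no ultrapowers and no local solutions, and hence nothing to patch. As a smaller economy, we build a relation on the family of all closed subsets of $\M$. This removes the auxiliary countable lattice and the choice of representatives modulo finite sets.

Meeting more and more conditions as $n$ grows is a classical idea, familiar from the countable saturation of ultraproducts and of reduced products \cite{JO}. Dow and Hart use it in the proof of \cite[Theorem~3.2]{DH}, in a situation where $h$ is the identity and coordinate $n$ on one side can imitate coordinate $n$ on the other. For a nontrivial $h$ there is no coordinate to imitate, and the lists of demands take its place. The formulas that express consistency are like those in the quantifier step of the Feferman--Vaught theorem \cite{FV}. None of these results is used in the proof.

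Section~\ref{sec:closed} contains two standard facts about closed sets, Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:H} the deduction of Corollary~\ref{cor:H}.

\section{Closed sets in $\M$ and $\M^*$}\label{sec:closed}

For $A,B\subseteq\N$ we write $A\subseteq^*B$ if $A\setminus B$ is finite; equivalently, the clopen subsets $A^*$ and $B^*$ of $\N^*$ satisfy $A^*\subseteq B^*$. ``Almost all'' means all but finitely many.

Let $\calK$ and $\calF$ be the families of all closed subsets of $\I$ and of $\M$, respectively. Both have cardinality $2^{\aleph_0}$. A set $F\in\calF$ is the same thing as an arbitrary sequence of members of $\calK$, namely its sections $F(n)=\{t:(n,t)\in F\}$. Put
$$
F^*=\M^*\cap\operatorname{cl}_{\beta\M}F
\qquad\text{and}\qquad
\calL=\{F^*:F\in\calF\}.
$$
Every closed subset of $\M$ is a zero-set. So, by the basic properties of $\beta\M$ (see \cite[Chapter~6]{GJ}), $\calL$ is a base for the closed sets of the compact space $\M^*$, we have $(F\cap G)^*=F^*\cap G^*$, and $F^*$ is empty exactly when $F$ is compact. Also $(A\times\I)^*$ is the preimage of $A^*$ under $\pi^*$, for every $A\subseteq\N$.

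\begin{lemma}\label{lem:incl}
For $F,G\in\calF$ we have $F^*\subseteq G^*$ if and only if $F(n)\subseteq G(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
If $F(n)\subseteq G(n)$ for almost all $n$, then $F$ is covered by $G$ and a compact set, so $F^*\subseteq G^*$. Otherwise choose one point of $F\setminus G$ in each of infinitely many of the sets $\{n\}\times\I$. These points form a closed noncompact set $E$, and $\emptyset\ne E^*\subseteq F^*\setminus G^*$.
\end{proof}

The second fact is an instance of Wallman's duality \cite{Wallman}.

\begin{lemma}\label{lem:wallman}
If $\Phi$ is an automorphism of $(\calL,\subseteq)$, then there is an autohomeomorphism $H$ of $\M^*$ with $H[L]=\Phi(L)$ for all $L\in\calL$.
\end{lemma}

\begin{proof}
For $p\in\M^*$ let $\calL_p=\{L\in\calL:p\in L\}$. By compactness each subfamily of $\calL$ with the finite intersection property lies in some $\calL_p$, and $\calL_p\subseteq\calL_q$ implies $p=q$ because $\calL$ is a base. So the $\calL_p$ are distinct, and they are exactly the maximal such subfamilies. Since $\Phi$ and $\Phi^{-1}$ preserve $\emptyset$ and finite intersections, the equation $\calL_{H(p)}=\Phi[\calL_p]$ defines a permutation $H$ of $\M^*$. It satisfies $H[L]=\Phi(L)$, so it permutes a base for the closed sets and is a homeomorphism.
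\end{proof}

\section{A short proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an autohomeomorphism $h$ of $\N^*$. By a \emph{formula} we mean a first-order formula about the partial order $(\calK,\subseteq)$. For a formula $\varphi(x_1,\dots,x_k)$ and a tuple $\bar C=(C_1,\dots,C_k)$ from $\calF$, write $\bar C(n)=(C_1(n),\dots,C_k(n))$ and
$$
\tv{\varphi(\bar C)}=\{n\in\N:\varphi(\bar C(n))\text{ is true in }\calK\}.
$$
Call a relation $R\subseteq\calF\times\calF$ \emph{$h$-good} if
\begin{equation}\tag{$*$}\label{eq:good}
h\bigl[\,\tv{\varphi(\bar C)}^*\,\bigr]\subseteq\tv{\varphi(\bar D)}^*
\end{equation}
for every formula $\varphi$ and all tuples $\bar C,\bar D$ of the appropriate length that are termwise $R$-related. Applying \eqref{eq:good} to $\neg\varphi$ as well, we see that for an $h$-good relation the inclusion is an equality. In particular $R$ is $h$-good if and only if $R^{-1}$ is $h^{-1}$-good.

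\subsection*{Adding one closed set}

\begin{lemma}\label{lem:extend}
If $R$ is countable and $h$-good, and $F\in\calF$, then there is a $G\in\calF$ such that $R\cup\{(F,G)\}$ is $h$-good.
\end{lemma}

\begin{proof}
List as $(\varphi_i,\bar C_i,\bar D_i)$, $i\in\N$, all triples that consist of a formula $\varphi_i(x,\bar y)$ and two termwise $R$-related tuples of the same length as $\bar y$. Put $A_i=\tv{\varphi_i(F,\bar C_i)}$ and choose $B_i\subseteq\N$ with $B_i^*=h[A_i^*]$. We have to find $G$ such that
\begin{equation}\label{eq:goal}
B_i\subseteq^*\tv{\varphi_i(G,\bar D_i)}\qquad\text{for all }i.
\end{equation}

Say that $K\in\calK$ is \emph{$m$-correct at $n$} if $\varphi_i(K,\bar D_i(n))$ is true for every $i<m$ with $n\in B_i$. Every $K$ is $0$-correct at $n$. For each $n$, take the largest $m\le n$ for which some set is $m$-correct at $n$, and let $G(n)$ be such a set. This defines $G\in\calF$.

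To check \eqref{eq:goal}, fix $m$. For each nonempty $s\subseteq\{0,\dots,m-1\}$, the sections of $F$ witness that
$$
\bigcap_{i\in s}A_i\subseteq\Tv{\exists x\bigwedge_{i\in s}\varphi_i(x,\bar C_i)}.
$$
The parameters on the right all lie in the domain of $R$. So we may apply $h$ and use \eqref{eq:good} to get
$$
\bigcap_{i\in s}B_i\subseteq^*\Tv{\exists x\bigwedge_{i\in s}\varphi_i(x,\bar D_i)}.
$$
These finitely many almost-inclusions have finitely many exceptions in all. Let $n\ge m$ be none of the exceptions. Taking $s=\{i<m:n\in B_i\}$ shows that some set is $m$-correct at $n$ (if $s$ is empty, every set is). By its choice, $G(n)$ is then $m$-correct at $n$ too. This proves \eqref{eq:goal} for all $i<m$, and $m$ was arbitrary.
\end{proof}

\subsection*{Making $H$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_0$ be the identity relation on $\{\N\times\{0\},\,\N\times\{1\}\}$. It is $h$-good: these two sets have constant sections, so in \eqref{eq:good} the set $\tv{\varphi(\bar C)}=\tv{\varphi(\bar D)}$ is either $\emptyset$ or $\N$.

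By $\CH$ we can write $\calF=\{F_\alpha:\alpha<\omega_1\}$. Given a countable $h$-good relation $R_\alpha$, apply Lemma~\ref{lem:extend} to put $F_\alpha$ into the domain. Then apply it to $h^{-1}$ and the inverse relation to put $F_\alpha$ into the range. Call the result $R_{\alpha+1}$. At limit stages take unions; these are $h$-good because each instance of \eqref{eq:good} involves only finitely many pairs. In the end $R=\bigcup_{\alpha<\omega_1}R_\alpha$ is $h$-good, and its domain and range are both $\calF$.

Let $(F,G)$ and $(F',G')$ be in $R$. Equality in \eqref{eq:good} shows that $\tv{F\subseteq F'}$ is cofinite if and only if $\tv{G\subseteq G'}$ is. By Lemma~\ref{lem:incl}, then, $F^*\subseteq(F')^*$ if and only if $G^*\subseteq(G')^*$. Hence $\{(F^*,G^*):(F,G)\in R\}$ is an automorphism of $(\calL,\subseteq)$, and Lemma~\ref{lem:wallman} gives an autohomeomorphism $H$ of $\M^*$ with
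$$
H[F^*]=G^*\qquad\text{whenever }(F,G)\in R.
$$
Because $R_0\subseteq R$, it maps each of $(\N\times\{0\})^*$ and $(\N\times\{1\})^*$ onto itself.

Finally, let $p\in\M^*$ and $u=\pi^*(p)$. Given $A\in u$, take $G$ with $(A\times\I,G)\in R$. Equality in \eqref{eq:good} for the formula $\exists y\,\neg(x\subseteq y)$, which says that $x$ is nonempty, reads $h[A^*]=\pi[G]^*$. As $p\in(A\times\I)^*$ we have $H(p)\in G^*$, and so $\pi^*(H(p))\in\pi[G]^*=h[A^*]$. This holds for all $A\in u$, and therefore $\pi^*(H(p))=h(u)$.
\end{proof}

\begin{remark}
The interval plays no special role. Starting from $R_0=\emptyset$, the same proof shows under $\CH$ that every autohomeomorphism of $\N^*$ lifts to $(\N\times X)^*$, for every nonempty compact metrizable space $X$.
\end{remark}

\section{Reversing the order on $\HH^*$}\label{sec:H}

For completeness we recall how Corollary~\ref{cor:H} follows from Theorem~\ref{thm:main}. The argument in this section is that of \cite[Section~4]{BDH}.

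For $u\in\N^*$ let $\I_u$ be the fibre of $\pi^*$ over $u$. It is a continuum that meets $(\N\times\{0\})^*$ in a single point $0_u$ and $(\N\times\{1\})^*$ in a single point $1_u$. Its standard quasiorder has two equivalent descriptions (see \cite[Section~2]{Hart} and \cite[Section~4]{BDH}): $x\le_u y$ if $x$ belongs to all subcontinua of $\I_u$ through $0_u$ and $y$, or if $y$ belongs to all subcontinua of $\I_u$ through $1_u$ and $x$. Hence a homeomorphism $\I_u\to\I_v$ preserves the order if it sends $0_u$ to $0_v$, and reverses it if it sends $0_u$ to $1_v$. The map $H$ of Theorem~\ref{thm:main} carries $\I_u$, $0_u$ and $1_u$ to $\I_{h(u)}$, $0_{h(u)}$ and $1_{h(u)}$, so it is order-preserving.

Let $\sigma$ be the shift on $\N^*$, induced by $n\mapsto n+1$. The map $q(n,t)=n+t$ induces a continuous surjection $q^*:\M^*\to\HH^*$ whose only fibres with more than one point are the pairs $P_u=\{1_u,0_{\sigma(u)}\}$, $u\in\N^*$ \cite[Lemma~1.1]{DH}. Since $\sigma$ has no fixed points, $q^*$ embeds each $\I_u$ into $\HH^*$, and we transfer $\le_u$ to the image. An autohomeomorphism of $\HH^*$ is called \emph{order-reversing} if it permutes the sets $q^*[\I_u]$ and reverses their quasiorders.

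\begin{proof}[Proof of Corollary~\ref{cor:H}]
The main theorem of \cite{Brian} says that under $\CH$ there is an autohomeomorphism $h$ of $\N^*$ with $h\circ\sigma=\sigma^{-1}\circ h$. Lift it to $H$ by Theorem~\ref{thm:main}. Let $r$ be the autohomeomorphism of $\M^*$ induced by $(n,t)\mapsto(n,1-t)$, and put $T=H\circ r$. Then $T$ maps $\I_u$ onto $\I_{h(u)}$, with $T(0_u)=1_{h(u)}$ and $T(1_u)=0_{h(u)}$, so it reverses the order on each $\I_u$. Moreover
$$
T[P_u]=\{0_{h(u)},1_{h(\sigma(u))}\}=P_{h(\sigma(u))},
$$
because $\sigma(h(\sigma(u)))=h(u)$. Thus $T$ permutes the fibres of the quotient map $q^*$. It therefore induces an autohomeomorphism of $\HH^*$, which maps each $q^*[\I_u]$ onto $q^*[\I_{h(u)}]$ and reverses the order.
\end{proof}

\end{document}
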